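\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\title[Freeness and vanishing lines]{An elementary proof of the freeness and
vanishing line criteria for the motivic Steenrod algebra}
\author{Claude}
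\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Heard and Krause that
Margolis homology modulo $\tau$ detects freeness and vanishing lines over Hopf
subalgebras of the $\C$-motivic Steenrod algebra at the prime $2$. Freeness is
proved by one induction, in which squaring a linear operator replaces the usual
nilpotence theorem in $\Ext$. The vanishing line is then a formal consequence of
the freeness criterion.
\end{abstract}
\maketitle

\section{Introduction}

Margolis homology decides whether a connective module over a Hopf subalgebra of
the classical Steenrod algebra is free, by work of Adams--Margolis \cite{AM71} and
Moore--Peterson \cite{MP}. It also produces vanishing lines in $\Ext$, by work of
Anderson--Davis \cite{AD} and Miller--Wilkerson \cite{MW}. Book-length accounts
are given in \cite{Mar,Pal01}.

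Heard and Krause extended both results to the mod $2$ motivic Steenrod algebra
$\cA$ over $\Spec\C$, which is an algebra over $\M_2=\F_2[\tau]$. Write $Q_t$ for
the Milnor basis element dual to $\tau_t$ and, for $s,t\ge1$, write $P^s_t$ for
the one dual to $\xi_t^{2^{s-1}}$. We call the $Q_t$, together with the $P^s_t$
for $s\le t$, the \emph{Margolis elements}. The subalgebras $B(h,k)$ are recalled
in Example~\ref{ex:B}, and $|x|$ denotes topological degree. Our purpose is to give
a simpler proof of the following result, which is \cite[Thm.~B]{HK}.

\begin{thmx}[Heard--Krause]\label{thm:A}
Let $B=B(h,k)$ be the Hopf subalgebra of $\cA$ given by a free profile function.
Let $M$ be a $B$-module whose underlying $\M_2$-module is free and of finite type.
\begin{enumerate}[(i)]
\item If $H(M/\tau;x)=0$ for every Margolis element $x\in B$, then $M$ is a free
$B$-module.
\item Let $d>0$ be an integer. If $H(M/\tau;x)=0$ for every Margolis element
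$x\in B$ with $|x|<d$, then $\Ext_B^{p,q}(M,\M_2)=0$ for $q<dp-c$, where $c$
depends only on $d$ and the connectivity of $M$.
\end{enumerate}
\end{thmx}

The proof in \cite{HK} passes to $B/\tau$, following Gheorghe, Isaksen and Ricka
\cite{GIR}, and so does ours. Most of the work lies over $B/\tau$, where
\cite[Sec.~4]{HK} appeals to the proof of Miller and Wilkerson. That proof reduces
to finite Hopf algebras by a comparison theorem for vanishing lines, and then
carries a vanishing line through a chain of Hopf algebra extensions. To pass a
$P^s_t$ which is not a Margolis element, it needs the nilpotence of a
corresponding class in $\Ext$. Such nilpotence results are obtained from Steenrod
operations on the cohomology of Hopf algebras; see \cite{Lin,Wil,MW}, or
\cite[Sec.~2]{Pal26} for a recent use of the method.

Two observations let us do without this machinery.
\begin{enumerate}
\item In characteristic $2$, if an operator $D$ on a module implements a
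derivation $\partial$, meaning that $[D,a]=\partial(a)$, then $D^2$ implements
$\partial^2$. For $s>t$ we write down an operator $D$ such that $D^{2^t}$ is the
contracting homotopy that we need for $P^s_t$ (Lemma~\ref{lem:square}).
\item The freeness criterion implies the vanishing line. Applied to a module of the
form $\prod N^{(r)}/\bigoplus N^{(r)}$, it shows that a module with no Margolis
homology in a long range of degrees has no relations in a shorter range
(Lemma~\ref{lem:range}). It remains to apply this to syzygies.
\end{enumerate}
The only result we quote is Voevodsky's description of the dual of $\cA$. Beyond
that we use linear algebra, long exact sequences and minimal resolutions. No
spectral sequence, product or operation in $\Ext$, or structure theorem for Hopf
algebras is needed. The second observation is a compactness argument, so it gives
the constant $c$ of the theorem but not a numerical value for it.

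Several of the other ingredients are borrowed. Dividing by one differential at a
time, and using distinct degrees to see that the others stay exact, is the method
of Adams and Margolis \cite{AM71}. Our chain of subalgebras and the division into
the cases $s\le t$ and $s>t$ follow \cite{MW,HK}. The coproduct formula behind
Lemma~\ref{lem:square} is also the starting point of the nilpotence arguments
cited above, and squaring $D$ may be regarded as an elementary form of the
algebraic operation $\Sq^0$. Following Margolis homology along a resolution is
standard, cf.~\cite{AD,Mar}. So is the use of ultraproducts to obtain uniform
bounds in commutative algebra \cite{vdDS,ESS}, on which Lemma~\ref{lem:range} is
modelled.

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:sub} describes
the subalgebras of $\cA/\tau$ that we need. We prove the freeness criterion for
them in Section~\ref{sec:free} and deduce Theorem~\ref{thm:A} in
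Section~\ref{sec:proof}.

\section{Background}\label{sec:background}

Modules are left modules. Over $\M_2$ they are bigraded by topological degree and
weight, with $\tau$ in bidegree $(0,1)$. \emph{Degree} always means topological
degree, and after reducing modulo $\tau$ we forget the weight. A module is
\emph{connective} if its degrees are bounded below. A connective $\M_2$-module is
\emph{of finite type} if it is finitely generated in each degree.

If $x$ acts on $N$ with $x^2=0$, the Margolis homology is $H(N;x)=\ker x/\im x$,
and $H^q(N;x)$ is its part of degree $q$. We say that $x$ is \emph{exact} on $N$
if $\ker x=\im x$. The positive-degree part of an algebra $A$ is written $A^+$.

\begin{thm}[{Voevodsky \cite[Sec.~12]{Voe}}]
The $\M_2$-algebra $\cA$ is free and of finite type over $\M_2$. Its dual is the
Hopf algebra
\[
\cA_{*,*}=\M_2[\tau_0,\tau_1,\dots,\xi_1,\xi_2,\dots]/(\tau_i^2+\tau\xi_{i+1}),
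\]
where $|\tau_i|=2^{i+1}-1$ and $|\xi_i|=2^{i+1}-2$. With $\xi_0=1$, the coproduct is
\[
\psi(\xi_k)=\sum_{i=0}^k\xi_{k-i}^{2^i}\otimes\xi_i,\qquad
\psi(\tau_k)=\tau_k\otimes1+\sum_{i=0}^k\xi_{k-i}^{2^i}\otimes\tau_i .
\]
\end{thm}

It is convenient to treat the two families together. For $t\ge1$ put
\[
\zeta_{t,0}=\tau_{t-1},\qquad \zeta_{t,s}=\xi_t^{2^{s-1}}\quad(s\ge1).
\]
Writing exponents in binary, we see that the usual monomial basis of $\cA_{*,*}$
consists of the square-free monomials in the symbols $\zeta_{t,s}$. The dual basis
of $\cA$ is the Milnor basis. We set $P^0_t=Q_{t-1}$. Then $P^s_t$ is dual to
$\zeta_{t,s}$ for all $s\ge0$, and the Margolis elements are the $P^s_t$ with
$0\le s\le t$. The degrees $|P^s_t|=2^s(2^t-1)$ are pairwise distinct.

The $\F_2$-dual of $\cA/\tau$ is $\cA_{*,*}/\tau$, in which
\begin{gather}
\zeta_{t,0}^2=0,\qquad \zeta_{t,s}^2=\zeta_{t,s+1}\quad(s\ge1),\label{eq:sq}\\
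\psi(\zeta_{t,s})=\zeta_{t,s}\otimes1+1\otimes\zeta_{t,s}
+\sum_{0<i<t}\zeta_{t-i,s+i}\otimes\zeta_{i,s}.\label{eq:psi}
\end{gather}
We refer to the terms of the last sum as \emph{cross terms}.

\section{Some Hopf subalgebras of \texorpdfstring{$\cA/\tau$}{A/tau}}\label{sec:sub}

\begin{defn}
A \emph{profile subalgebra} $A\subset\cA/\tau$ is the annihilator of a Hopf ideal
$I\subset\cA_{*,*}/\tau$ generated by some of the $\zeta_{t,s}$.
\end{defn}

By \eqref{eq:sq}, the dual $A_*=(\cA_{*,*}/\tau)/I$ has as a basis the square-free
monomials in those $\zeta_{t,s}$ which are not in $I$. In particular,
$P^s_t\in A$ if and only if $\zeta_{t,s}\notin I$.

\begin{exmp}\label{ex:B}
A profile function $(h,k)$ consists of numbers $h(i),k(j)\in\{0,1,\dots,\infty\}$
for $i\ge1$ and $j\ge0$. It is \emph{free} if $h(j+1)\le\max\{k(j)-1,0\}$ for all
$j$. Let $I(h,k)\subset\cA_{*,*}$ be the ideal generated by the
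$\xi_i^{2^{h(i)}}$ and $\tau_j^{2^{k(j)}}$ with finite exponent. When this is a
Hopf ideal, its annihilator is the Hopf subalgebra $B=B(h,k)$ of
Theorem~\ref{thm:A}.

Suppose that $(h,k)$ is free. If $0<k(j)<\infty$, the generator
$\tau_j^{2^{k(j)}}=(\tau\xi_{j+1})^{2^{k(j)-1}}$ is redundant. If $k(j)=0$, then
both $\tau_j$ and $\xi_{j+1}$ are among the generators. Hence $I(h,k)$ is
generated by some of the $\zeta_{t,s}$ and is spanned over $\M_2$ by basis
monomials. So $B$ is spanned by Milnor basis elements, and $B/\tau$ is a profile
subalgebra containing the same $P^s_t$ as $B$.
\end{exmp}

\begin{exmp}\label{ex:trunc}
Let $A$ be a profile subalgebra and let $d>0$. By \eqref{eq:psi}, the
$\zeta_{t,s}$ with $s+t>d$ generate a Hopf ideal. Adding them to $I$ defines a
finite profile subalgebra $A[d]\subset A$. The added elements have degree at least
$2^d$, so $A[d]$ agrees with $A$ in degrees $\le d$. For fixed $d$, only finitely
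many algebras occur as $A[d]$.
\end{exmp}

\begin{lem}\label{lem:zero}
Every Margolis element $P^s_t$ has square zero in $\cA/\tau$.
\end{lem}
\begin{proof}
Divide $\cA_{*,*}/\tau$ by all the $\zeta$'s except $\zeta_{t,0}$ if $s=0$, and by
all except $\zeta_{t,1},\dots,\zeta_{t,s}$ if $1\le s\le t$. A surviving cross
term would have the form $\zeta_{t,r+t}\otimes\zeta_{t,r}$, but no two of the
retained second indices differ by $t$. So we have divided by a Hopf ideal. The
quotient is $\F_2[\tau_{t-1}]/(\tau_{t-1}^2)$ or $\F_2[\xi_t]/(\xi_t^{2^s})$. Its
dual is a subalgebra which contains $P^s_t$ and is zero in degree $2|P^s_t|$.
\end{proof}

Now let $A$ be a finite profile subalgebra. List the $\zeta_{t,s}$ which are
nonzero in $A_*$ as $z_1,\dots,z_n$, \emph{by decreasing $t$ and, for equal $t$,
by increasing $s$}. Let $x_1,\dots,x_n\in A$ be the corresponding elements
$P^s_t$. For $0\le i\le n$, let $R_i\subset A_*$ be the span of the square-free
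monomials in $z_{i+1},\dots,z_n$. By \eqref{eq:sq}, each $z_j^2$ is $0$ or
$z_{j+1}$, and $z_n^2=0$. Hence $R_i$ is a subalgebra. By \eqref{eq:psi},
\begin{equation}\label{eq:tri}
\psi(z_i)\in z_i\otimes1+1\otimes z_i+R_i^+\otimes R_i^+ .
\end{equation}
This has two consequences. First, $(z_{i+1},\dots,z_n)$ is a Hopf ideal. Its
annihilator $A_i\subset A$ is a profile subalgebra, whose list is
$x_1,\dots,x_i$. Second, $\psi(R_i)\subset R_i\otimes R_i$, so the annihilator
$J_i\subset A$ of $R_i$ is a two-sided ideal. We have $J_0=0$ and $J_n=A^+$.

\begin{lem}\label{lem:central}
The element $x_i$ is central in $A/J_{i-1}$ and exact on it, and
$J_i=x_1A+\dots+x_iA$.
\end{lem}
\begin{proof}
The dual of $A/J_{i-1}$ is $R_{i-1}=R_i\oplus R_iz_i$. For $f,g\in R_i$ we have
\[
\psi(f+gz_i)\equiv\psi(g)(z_i\otimes1+1\otimes z_i)\pmod{R_i\otimes R_i}.
\]
The functional $x_i$ is $1$ on $z_i$ and vanishes on $R_i$ and on $R_i^+z_i$.
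Hence left and right multiplication by $x_i$ are both transpose to the map
$f+gz_i\mapsto g$, whose kernel and image both equal $R_i$. So $x_i$ is central,
and its kernel and image on $A/J_{i-1}$ both equal $J_i/J_{i-1}$. The last
assertion follows by induction on $i$.
\end{proof}

For an $A$-module $N$ put
\[
N_i=N/J_iN=N/(x_1N+\dots+x_iN).
\]
The second description shows that $N_i$ does not change if we restrict $N$ to
$A_j$ for some $j\ge i$. By Lemma~\ref{lem:central}, $x_i$ acts on $N_{i-1}$ as an
$A$-linear map of square zero with cokernel $N_i$. \emph{If $x_i$ is exact on
$N_{i-1}$}, we therefore have a natural short exact sequence of $A$-modules
\begin{equation}\label{eq:ses}
0\to\Sigma^{|x_i|}N_i\xrightarrow{\;x_i\;}N_{i-1}\to N_i\to0 .
\end{equation}

\begin{lem}\label{lem:acyclic}
If $F$ is a free module over a profile subalgebra $A$, then $H(F;x)=0$ for every
Margolis element $x\in A$.
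\end{lem}
\begin{proof}
We may take $F=A$. Since $A$ is the increasing union of the $A[d]$, we may also
assume that $A$ is finite, say with $x=x_i$. Then $H(A/J_{i-1};x)=0$ by
Lemma~\ref{lem:central}. The sequences \eqref{eq:ses} for $N=A$ give
$H(A/J_j;x)=0$ for $j=i-2,\dots,0$ in turn.
\end{proof}

\section{Free modules over subalgebras of \texorpdfstring{$\cA/\tau$}{A/tau}}\label{sec:free}

Modules in this section need not be of finite type. In the first two lemmas $A$ is
a finite profile subalgebra, with the notation above.

\begin{lem}\label{lem:regular}
If $N$ is an $A$-module and $x_i$ is exact on $N_{i-1}$ for $1\le i\le n$, then
$N$ is free.
\end{lem}
\begin{proof}
Lift a basis of $N_n=N/A^+N$ to obtain a map $F\to N$ from a free module such that
$F_n\to N_n$ is an isomorphism. The sequences \eqref{eq:ses} are exact for $N$ by
assumption and for $F$ by Lemma~\ref{lem:central}. By the five lemma and
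descending induction, $F_i\to N_i$ is an isomorphism for all $i$, including $i=0$.
\end{proof}

The next lemma is the key step. It says that exactness is automatic for the
$P^s_t$ which are not Margolis elements.

\begin{lem}\label{lem:square}
Suppose that $x_n=P^s_t$ with $s>t$. If an $A$-module $N$ is free over $A_{n-1}$,
then $x_n$ is exact on $N_{n-1}$.
\end{lem}
\begin{proof}
Write $x=x_n$ and $C=A_{n-1}$. Let $\delta,\partial,\eta\colon A\to A$ be the
transposes of multiplication on $A_*$ by
\[
z=\zeta_{t,s},\qquad u=\zeta_{t,s-t},\qquad w=\zeta_{2t,s-t},
\]
respectively. We have $z=z_n$, so $z^2=0$. Since $s-t\ge1$, we also have
$u^{2^t}=z$ by \eqref{eq:sq}. Thus
\[
\ker\delta=C,\qquad\delta(x)=1,\qquad\delta^2=0,\qquad\partial^{2^t}=\delta .
\]
Because $z$ is last in the list, every $\zeta_{t',s'}$ with $t'<t$ is zero in
$A_*$. By \eqref{eq:psi}, $z$ and $u$ are therefore primitive, and
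$\psi(w)=w\otimes1+1\otimes w+z\otimes u$. Since $\psi$ is multiplicative, it
follows that $\delta$ and $\partial$ are derivations and that
\begin{equation}\label{eq:eta}
\eta(ab)=\eta(a)b+a\eta(b)+\delta(a)\partial(b)\qquad(a,b\in A).
\end{equation}

Choose a $C$-basis $\{e_\alpha\}$ of $N$, and define $T\in\End_{\F_2}(N)$ by
$T(ce_\alpha)=\eta(c)e_\alpha$ for $c\in C$. Regarding elements of $A$ as
operators on $N$, put
\[
\varphi(a)=[T,a]+\eta(a),\qquad D=\varphi(x).
\]
The last term of \eqref{eq:eta} vanishes for $a\in C$, so $\varphi$ vanishes on
$C$. As $[T,-]$ is a derivation, \eqref{eq:eta} also gives
\begin{equation}\label{eq:phi}
\varphi(ab)=\varphi(a)b+a\varphi(b)+\delta(a)\partial(b).
\end{equation}
For any $a\in A$, both $\delta(a)$ and $a+\delta(a)x$ lie in $\ker\delta=C$. Hence
\[
\varphi(a)=\varphi(\delta(a)x)=\delta(a)D .
\]
Computing $\varphi(xa)$ once by this formula and once by \eqref{eq:phi}, we find
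\[
aD+x\delta(a)D=Da+x\delta(a)D+\partial(a).
\]
That is, $[D,a]=\partial(a)$ for all $a\in A$.

In characteristic $2$ we have $[D^2,a]=[D,[D,a]]=\partial^2(a)$. Squaring $t$
times gives
\[
[D^{2^t},a]=\partial^{2^t}(a)=\delta(a).
\]
So $D^{2^t}$ commutes with $x_1,\dots,x_{n-1}$ and induces an operator on
$N_{n-1}$. There $x^2=0$ and $D^{2^t}x+xD^{2^t}=1$, so $x$ is exact.
\end{proof}

To pass to infinite subalgebras, recall that a connective module $N$ over a
connected $\F_2$-algebra $A$ is free if and only if $\Tor_1^A(\F_2,N)=0$. This
group is the middle homology of the piece
\begin{equation}\label{eq:bar}
A^+\otimes A^+\otimes N\to A^+\otimes N\to N
\end{equation}
of the bar complex. If $N$ is concentrated in degrees $\ge b$, then the part of
\eqref{eq:bar} in degrees $<b+d$ involves only elements of $A$ of degree $<d$. For
a profile subalgebra $A$ this gives
\begin{equation}\label{eq:trunc}
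\Tor^A_{1,q}(\F_2,N)=\Tor^{A[d]}_{1,q}(\F_2,N)\qquad\text{for }q<b+d .
\end{equation}

\begin{thm}\label{thm:free}
Let $N$ be a connective module over a profile subalgebra $A$. If $H(N;x)=0$ for
every Margolis element $x\in A$, then $N$ is free.
\end{thm}
\begin{proof}
Letting $d$ grow in \eqref{eq:trunc}, we see that it suffices to treat finite $A$.
By Lemma~\ref{lem:regular} we must then show that each $x_i$ is exact on
$N_{i-1}$. Assume inductively that $x_j$ is exact on $N_{j-1}$ for all $j<i$.

Suppose that $x_i$ is not a Margolis element. By Lemma~\ref{lem:regular}, $N$ is
free over $A_{i-1}$, and Lemma~\ref{lem:square} for the algebra $A_i$ gives the
claim.

Suppose that $x_i$ is a Margolis element, so that $H(N_0;x_i)=0$. If $1\le j<i$
and $H(N_{j-1};x_i)=0$, then the connecting map of the $j$th sequence
\eqref{eq:ses} is an isomorphism
\[
H^q(N_j;x_i)\cong H^{q+|x_i|-|x_j|}(N_j;x_i)\qquad\text{for all }q.
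\]
Since $|x_i|\ne|x_j|$ and $N_j$ is connective, this forces $H(N_j;x_i)=0$. After
$i-1$ steps we reach $H(N_{i-1};x_i)=0$.
\end{proof}

\section{Syzygies, free modules, and vanishing lines}\label{sec:proof}

We first show that Theorem~\ref{thm:free} implies a version of itself in a range
of degrees. The main theorem is then read off from a minimal resolution.

\begin{lem}\label{lem:range}
For each $d>0$ there is an integer $L=L(d)\ge0$ with the following property. Let
$A$ be a profile subalgebra and $N$ an $A$-module concentrated in degrees $\ge b$.
If $H^q(N;x)=0$ for all $q<b+L$ and all Margolis elements $x\in A$, then
$\Tor^A_{1,q}(\F_2,N)=0$ for all $q<b+d$.
\end{lem}
\begin{proof}
We may take $b=0$. By \eqref{eq:trunc} we may replace $A$ by $A[d]$. There are
finitely many such algebras, so it suffices to find $L$ for one finite $A$.

Suppose that there is none. For each $r\ge1$ choose a counterexample $N^{(r)}$ to
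the statement with $L=r$, and form, degree by degree, the connective $A$-module
\[
N=\prod_rN^{(r)}\Big/\bigoplus_rN^{(r)} .
\]
The functor $\prod/\bigoplus$ on sequences of graded vector spaces is exact, and
it commutes with tensoring by the finite-dimensional space $A^+$. It therefore
commutes with Margolis homology and, by \eqref{eq:bar}, with $\Tor_1^A(\F_2,-)$.
Its value is nonzero in degree $q$ precisely when infinitely many terms of the
sequence are nonzero in degree $q$.

For each Margolis element $x\in A$ and each $q$, we have $H^q(N^{(r)};x)=0$ once
$r>q$. Hence $H(N;x)=0$, and $N$ is free by Theorem~\ref{thm:free}. On the other
hand, each $\Tor_1^A(\F_2,N^{(r)})$ is nonzero in one of the degrees
$0,\dots,d-1$. One of these degrees occurs for infinitely many $r$, so
$\Tor_1^A(\F_2,N)\ne0$. This is a contradiction.
\end{proof}

The following is Theorem~\ref{thm:A}, with $c=L(d)-m$. Note that $c$ does not
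depend on $B$.

\begin{thm}\label{thm:main}
Let $B=B(h,k)$ be the Hopf subalgebra of $\cA$ given by a free profile function.
Let $M$ be a $B$-module, concentrated in degrees $\ge m$, whose underlying
$\M_2$-module is free and of finite type.
\begin{enumerate}[(i)]
\item If $H(M/\tau;x)=0$ for every Margolis element $x\in B$, then $M$ is a free
$B$-module.
\item If $d>0$ and $H(M/\tau;x)=0$ for every Margolis element $x\in B$ with
$|x|<d$, then $\Ext_B^{p,q}(M,\M_2)=0$, in every weight, for $q<m+dp-L(d)$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $A=B/\tau$, a profile subalgebra by Example~\ref{ex:B}, and let
$\fm=\tau B+B^+$. Nakayama's lemma holds for $B$-modules $K$ of finite type: if
$K\ne0$, then a nonzero element of least weight in the least degree is not in
$\fm K$. So lifts of a bihomogeneous basis of $K/\fm K$ generate $K$. Starting
from $K_0=M$, we obtain a minimal resolution, that is, exact sequences
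\[
0\to K_{p+1}\to F_p\to K_p\to0
\]
in which $F_p$ is $B$-free and $F_p/\fm F_p\to K_p/\fm K_p$ is an isomorphism. All
these modules are of finite type because $\M_2$ is noetherian.

No $K_p$ has $\tau$-torsion, so the sequences of $A$-modules
\begin{equation}\label{eq:syz}
0\to K_{p+1}/\tau\to F_p/\tau\to K_p/\tau\to0
\end{equation}
are also exact. Their middle terms are free. Applying $\F_2\otimes_A-$ and using
minimality, we get
\begin{equation}\label{eq:gens}
K_{p+1}/\fm K_{p+1}\cong\Tor_1^A(\F_2,K_p/\tau).
\end{equation}

(i) By Theorem~\ref{thm:free}, $M/\tau$ is free over $A$. Hence $K_1=0$ by
\eqref{eq:gens} and Nakayama's lemma, and $M\cong F_0$.

(ii) Let $x\in A$ be a Margolis element. By Lemma~\ref{lem:acyclic} and the long
exact sequences of \eqref{eq:syz},
\[
H^q(K_p/\tau;x)\cong H^{q-p|x|}(M/\tau;x).
\]
If $|x|<d$, the right side is zero by hypothesis. If $|x|\ge d$, it is zero for
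$q<m+dp$ by connectivity. Thus all Margolis homology of $K_p/\tau$ vanishes in
degrees $<m+dp$.

Let $L=L(d)$. We claim that $K_p$ is concentrated in degrees $\ge m+dp-L$. This is
clear for $p=0$. If it holds for $p$, then Lemma~\ref{lem:range} applies to
$K_p/\tau$ with $b=m+dp-L$. By \eqref{eq:gens}, $K_{p+1}$ is then generated in
degrees $\ge b+d=m+d(p+1)-L$, which proves the claim.

In particular, the generators of $F_p$ have degree at least $m+dp-L$. The group
$\Ext_B^{p,q}(M,\M_2)$ is a subquotient of the group of $B$-linear maps
$F_p\to\M_2$ which lower degree by $q$. Since $\M_2$ lies in degree $0$, all such
maps are zero when $q<m+dp-L$.
\end{proof}

\begin{rem}
The same argument proves the classical mod $2$ theorems of \cite{AM71,AD} for Hopf
subalgebras given by a profile function, which by \cite{AM74} is all of them. One
takes $\zeta_{t,s}=\xi_t^{2^s}$. Then \eqref{eq:psi} is unchanged, and
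$\zeta_{t,s}^2=\zeta_{t,s+1}$ holds for $s=0$ as well. Lemma~\ref{lem:zero} now
holds for $s<t$, by retaining $\zeta_{t,0},\dots,\zeta_{t,s}$, and
Lemma~\ref{lem:square} holds for $s\ge t$.
\end{rem}

We finish by tracing the induction in two small cases.

\begin{exmp}
Let $\cA(n)\subset\cA$ be the subalgebra generated by
$\Sq^1,\Sq^2,\dots,\Sq^{2^n}$. For $\cA(2)/\tau$ the list $x_1,\dots,x_6$ is
\[
Q_2,\quad Q_1,\quad P^1_2,\quad Q_0,\quad P^1_1,\quad P^2_1 .
\]
Only the last entry, $P^2_1=\Sq^4$, is not a Margolis element. For it,
Lemma~\ref{lem:square} uses $z=\xi_1^2$, $u=\xi_1$ and $w=\xi_2$. The operator $T$
has degree $-6$, the operator $D=[T,\Sq^4]$ has degree $-2$, and $D^2$ is the
contracting homotopy for $\Sq^4$ on $N_5$.

For $\cA(1)/\tau$ the list is $Q_1,Q_0,P^1_1$. The same construction for
$P^1_1=\Sq^2$ would use $z=\xi_1$, $u=\tau_0$ and $w=\tau_1$. It fails at exactly
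one point: $\tau_0^2=\tau\xi_1$ reduces to $0$ rather than to $\xi_1$. This
accounts for the condition on $\Sq^2$-homology in the freeness criterion of
\cite{GIR}, which has no classical counterpart.
\end{exmp}

\end{document}
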